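\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dEPI}{\delta_{\mathsf{EPI},t}}

\title{Wasserstein Stability of the Entropy Power Inequality\\ by Conditioning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Courtade, Fathi and Pananjady showed that, for uniformly log-concave densities, the deficit in the entropy power inequality (EPI) controls the quadratic Wasserstein distance to Gaussian measures. We give a short proof of their theorem, with the same constant. The two summands are written as Knothe images of independent Gaussians, and their sum is conditioned on the sum of those Gaussians. Two applications of Jensen's inequality and a Hermite expansion then give the result. The proof needs no Brenier maps, contraction theorem, stochastic calculus or approximation argument. It also shows that only the sum has to be uniformly log-concave.
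\end{abstract}

\section{Introduction}

Consider independent random vectors $X\sim\mu$ and $Y\sim\nu$ in $\R^n$ with densities, and write $h(X)=h(\mu)=-\int f\log f$ for the entropy of a vector with density $f$. In the form given to it by Lieb \cite{Lieb}, the entropy power inequality of Shannon and Stam \cite{Shannon,Stam} says that
\[
\dEPI(\mu,\nu):=h\big(\sqrt t\,X+\sqrt{1-t}\,Y\big)-t\,h(X)-(1-t)\,h(Y)
\]
is nonnegative for every $t\in(0,1)$. Equality forces $\mu$ and $\nu$ to be Gaussian with a common covariance. Courtade, Fathi and Pananjady \cite{CFP} made this rigidity quantitative, with no dependence on the dimension, for uniformly log-concave measures. Their argument relies on Caffarelli's regularity and contraction theorems, and a later one by Eldan and Mikulincer \cite{EM} relies on stochastic control. The purpose of this note is to obtain the same estimate by elementary means.

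We use the following notation. The standard Gaussian measure on $\R^n$ is $\gamma$, its density is $\gamma(x)$, and $\Gamma$ is the set of centered Gaussian measures. For a map $T:\R^n\to\R^n$, we put $\|T\|^2=\int|T|^2d\gamma$ and write $T\#\gamma$ for the image of $\gamma$ under $T$. The squared Wasserstein distance $W_2^2(\mu,\nu)$ is the infimum of $\EE|X-Y|^2$ over couplings of $\mu$ and $\nu$. In particular,
\begin{equation}\label{eq:coupling}
W_2(T\#\gamma,\tilde T\#\gamma)\le\|T-\tilde T\|.
\end{equation}
The distance from a pair of measures to the equality cases is measured by
\[
\Delta(\mu,\nu):=\inf_{\gamma_1,\gamma_2\in\Gamma}\Big(W_2^2(\mu,\gamma_1)+W_2^2(\nu,\gamma_2)+W_2^2(\gamma_1,\gamma_2)\Big).
\]

For $\eta>0$, a density $e^{-V}$ is \emph{$\eta$-uniformly log-concave} if $V-\frac\eta2|\cdot|^2$ is convex. Convex functions may take the value $+\infty$, and after a change on a null set we take them to be lower semicontinuous. Such a density is at most $Ce^{-c|x|^2}$ for some $C,c>0$, so its entropy and second moment are finite.

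\subsection*{Organization}
Section \ref{sec:main} states the theorem and compares our argument with earlier ones. Section \ref{sec:proofs} contains the proof, and Section \ref{sec:ext} records what it gives under weaker hypotheses. The Appendix recalls the construction of the Knothe map.

\section{Main Results}\label{sec:main}

\subsection{Stability of the EPI for uniformly log-concave densities}

The statement to be proved is \cite[Theorem 1]{CFP}.

\begin{theorem}[Courtade--Fathi--Pananjady]\label{thm:main}
Suppose that $\varphi,\psi$ are convex and that $\mu=e^{-\varphi}\gamma$ and $\nu=e^{-\psi}\gamma$ are centered probability measures on $\R^n$. For every $t\in(0,1)$,
\[
\dEPI(\mu,\nu)\ge\frac{t(1-t)}2\,\Delta(\mu,\nu).
\]
\end{theorem}

Here is the plan of the proof. We realize $X$ and $Y$ as Knothe images of independent standard Gaussians $X^*$ and $Y^*$, and set
\begin{equation}\label{eq:def}
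U=\sqrt t\,X+\sqrt{1-t}\,Y,\qquad U^*=\sqrt t\,X^*+\sqrt{1-t}\,Y^*,\qquad M=\EE[U\mid U^*].
\end{equation}
We then show that
\begin{equation}\label{eq:chain}
\dEPI(\mu,\nu)\;\ge\;h(U)-h(M)\;\ge\;\frac12\,\EE|U-M|^2\;\ge\;\frac{t(1-t)}2\,\Delta(\mu,\nu).
\end{equation}
The first inequality is Jensen's inequality for the logarithm. The second is Jensen's inequality for the potential of $U$. The third is a computation in $L^2(\gamma)$.

\subsection{Relation to Prior Work}

Two earlier proofs of Theorem \ref{thm:main} are known to us. The original one \cite{CFP} inserts Brenier maps into Rioul's transport proof of the EPI \cite{Rioul}. It uses Caffarelli's regularity theory to differentiate these maps, and his contraction theorem \cite{Caffarelli} to bound their Jacobians. A strong concavity estimate for $\log\det$ and the Gaussian Poincar\'e inequality then settle the smooth case, and the general case follows by approximation. The contraction theorem now has short proofs \cite{CP,Gozlan}, but our argument does not need it, or any other upper bound on the derivative of a transport map.

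The second proof is due to Eldan and Mikulincer \cite{EM}. It represents entropy through the F\"ollmer process and embeds $X$ and $Y$ in Brownian martingales. It then combines a matrix trace identity with the Brascamp--Lieb bound on conditional covariances. Their method also gives estimates in relative entropy, which we do not address.

The closest antecedent of our argument is Rioul's proof \cite{Rioul}, from which we take the Knothe coupling, the vector $U^*$, and the use of concavity of the logarithm on the diagonal of the Jacobian. Rioul bounds $h(U)$ from below by the conditional entropy of $U$ given the complementary Gaussian $\sqrt t\,Y^*-\sqrt{1-t}\,X^*$. We instead average over that Gaussian, which produces $M$. This change is the new point. Averaging smooths the maps, and it leaves the remainder $\EE|U-M|^2$, which contains no derivatives.

The other two ingredients also have precedents. A log-concave law has at least the entropy of any law below it in the convex order. This observation goes back to Karlin and Rinott \cite{KR}; see Yu \cite[Lemma 1]{Yu}. The second inequality in \eqref{eq:chain} is its uniformly convex version. Gozlan \cite{Gozlan} likewise applies conditional Jensen to a potential and to a log-determinant, in his proof of the contraction theorem. The third inequality is a variant of the Hermite projection bound that Brown \cite{Brown} used for score functions in the central limit theorem. A related Hermite bound appears in recent work on optimal transport and independent component analysis \cite{JBB}.

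\section{Discussion and Proofs}\label{sec:proofs}

Three classical facts are needed. The first is Pr\'ekopa's theorem \cite{Prekopa}: if $K$ is a log-concave function on $\R^n\times\R^n$, then $u\mapsto\int K(u,v)\,dv$ is log-concave.

The second is the Hermite decomposition (see, e.g., \cite[Section 2.7.1]{BGL}). Every $T\in L^2(\gamma;\R^n)$ is an orthogonal sum $T=\sum_{k\ge0}T^{(k)}$, where the coordinates of $T^{(k)}$ are combinations of Hermite polynomials of total degree $k$. The term $T^{(0)}$ is the mean of $T$, and $T^{(1)}$ is a linear map. For $\rho\in(0,1)$, the Mehler operator
\[
P_\rho T(u):=\int T\big(\sqrt\rho\,u+\sqrt{1-\rho}\,z\big)\,d\gamma(z)
\]
satisfies $P_\rho T=\sum_k\rho^{k/2}\,T^{(k)}$. Being a rescaled Gaussian convolution, $P_\rho T$ is smooth.

The third is the Knothe map \cite{Knothe,Rosenblatt}, which is the one-dimensional quantile transform applied to one coordinate after another. Its construction is included in the Appendix.

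\begin{lemma}\label{lem:knothe}
Let $\mu$ be a probability measure on $\R^n$ with density $f$. There is a Borel map $T$ with $T\#\gamma=\mu$ such that each coordinate $T_i$ depends only on $x_1,\dots,x_i$ and is strictly increasing in $x_i$. For almost every $x$, the derivatives $\partial_iT_i(x)$ exist, are positive, and satisfy
\begin{equation}\label{eq:jac}
f(T(x))\,J_T(x)=\gamma(x),\qquad\text{where }J_T:=\prod_{i=1}^n\partial_iT_i.
\end{equation}
\end{lemma}

Taking logarithms in \eqref{eq:jac} and integrating gives
\begin{equation}\label{eq:ent}
h(\mu)=h(\gamma)+\int\log J_T\,d\gamma.
\end{equation}
In particular, $\log J_T\in L^1(\gamma)$ when $h(\mu)$ is finite.

\subsection{Proof of Theorem \ref{thm:main}}

Let $F$ and $G$ be the Knothe maps of $\mu$ and $\nu$. Take independent $X^*,Y^*\sim\gamma$, put $X=F(X^*)$ and $Y=G(Y^*)$, and define $U,U^*,M$ by \eqref{eq:def}. Then $U^*\sim\gamma$. Given $U^*=u$, the vectors $X^*$ and $Y^*$ have laws $N(\sqrt t\,u,(1-t)\mathrm I)$ and $N(\sqrt{1-t}\,u,t\,\mathrm I)$, respectively. Hence
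\begin{equation}\label{eq:S}
M=S(U^*),\qquad\text{where }S:=\sqrt t\,P_tF+\sqrt{1-t}\,P_{1-t}G.
\end{equation}
We prove the three inequalities of \eqref{eq:chain} in turn.

\medskip\noindent\emph{Step 1: $h(M)\ge t\,h(X)+(1-t)\,h(Y)$.}
The map $S$ is smooth, and $S_i$ depends only on $u_1,\dots,u_i$. The difference quotients of $F_i$ and $G_i$ in the $i$th variable are positive, so Fatou's lemma gives, for every $u$,
\[
\partial_iS_i(u)\ge\EE\big[t\,\partial_iF_i(X^*)+(1-t)\,\partial_iG_i(Y^*)\,\big|\,U^*=u\big]>0.
\]
Thus $S$ is injective, and its Jacobian determinant is $J_S>0$. By the change of variables formula, $M$ has a density, and \eqref{eq:jac} and \eqref{eq:ent} hold for $S$ and the law of $M$. Since $a\mapsto\sum_i\log a_i$ is increasing and concave on $(0,\infty)^n$, Jensen's inequality yields
\[
\log J_S(U^*)\ge\EE\big[t\log J_F(X^*)+(1-t)\log J_G(Y^*)\,\big|\,U^*\big].
\]
The right side is integrable. Take expectations and apply \eqref{eq:ent} to $S$, $F$ and $G$.

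\medskip\noindent\emph{Step 2: $h(U)-h(M)\ge\frac12\EE|U-M|^2$.}
By rotation invariance of $\gamma\otimes\gamma$, the density of $U$ with respect to $\gamma$ is
\[
u\mapsto\int\exp\Big(-\varphi\big(\sqrt t\,u-\sqrt{1-t}\,v\big)-\psi\big(\sqrt{1-t}\,u+\sqrt t\,v\big)\Big)\,d\gamma(v).
\]
This is log-concave by Pr\'ekopa's theorem. So $U$ has a Lebesgue density $e^{-V}$ with $V-\frac12|\cdot|^2$ convex. Nonnegativity of relative entropy, followed by conditional Jensen for this convex function, gives
\begin{equation}\label{eq:step2}
h(M)\le\EE V(M)\le\EE V(U)-\tfrac12\big(\EE|U|^2-\EE|M|^2\big).
\end{equation}
Finally, $\EE V(U)=h(U)$, and $\EE|U|^2-\EE|M|^2=\EE|U-M|^2$ because $M=\EE[U\mid U^*]$.

\medskip\noindent\emph{Step 3: $\EE|U-M|^2\ge t(1-t)\,\Delta(\mu,\nu)$.}
Since $\mu$ and $\nu$ are centered, $F^{(0)}=G^{(0)}=0$ and $\EE|U|^2=t\|F\|^2+(1-t)\|G\|^2$. By \eqref{eq:S}, we have $\EE|M|^2=\sum_{k\ge1}\|S^{(k)}\|^2$, where
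\[
S^{(k)}=t\cdot t^{(k-1)/2}F^{(k)}+(1-t)\cdot(1-t)^{(k-1)/2}G^{(k)}.
\]
For $k=1$, expanding the square gives
\[
\|S^{(1)}\|^2=t\|F^{(1)}\|^2+(1-t)\|G^{(1)}\|^2-t(1-t)\|F^{(1)}-G^{(1)}\|^2.
\]
For $k\ge2$, convexity of $\|\cdot\|^2$ gives
\[
\|S^{(k)}\|^2\le t^k\|F^{(k)}\|^2+(1-t)^k\|G^{(k)}\|^2\le t^2\|F^{(k)}\|^2+(1-t)^2\|G^{(k)}\|^2.
\]
Summing over $k$ and subtracting from $\EE|U|^2$, we obtain
\[
\EE|U-M|^2\ge t(1-t)\Big(\|F-F^{(1)}\|^2+\|G-G^{(1)}\|^2+\|F^{(1)}-G^{(1)}\|^2\Big).
\]
The maps $F^{(1)}$ and $G^{(1)}$ are linear, so $\gamma_1:=F^{(1)}\#\gamma$ and $\gamma_2:=G^{(1)}\#\gamma$ belong to $\Gamma$. By \eqref{eq:coupling}, the three terms in parentheses are at least $W_2^2(\mu,\gamma_1)$, $W_2^2(\nu,\gamma_2)$ and $W_2^2(\gamma_1,\gamma_2)$, respectively. This proves \eqref{eq:chain}, and hence the theorem.\qed

\begin{remark}
The Gaussians found above are nondegenerate. The matrix of $F^{(1)}$ has entries $\EE[F_i(X^*)X_j^*]$. These vanish for $j>i$, and they are positive for $j=i$ because $F_i$ is strictly increasing in $x_i$. The same applies to $G^{(1)}$.
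\end{remark}

\section{Extensions}\label{sec:ext}

Both earlier proofs use the uniform log-concavity of each summand. Apart from ensuring finite entropies and moments, the hypothesis entered our proof only in Step 2, and only through the law of $U$. We therefore have a more general statement.

\begin{theorem}\label{thm:sum}
Let $X\sim\mu$ and $Y\sim\nu$ be independent and centered, with densities, finite entropies and finite second moments. If $\sqrt t\,X+\sqrt{1-t}\,Y$ has an $\eta$-uniformly log-concave density, then
\[
\dEPI(\mu,\nu)\ge\eta\,\frac{t(1-t)}2\,\Delta(\mu,\nu).
\]
\end{theorem}

\begin{proof}
Steps 1 and 3 apply unchanged. In Step 2, the function $V-\frac\eta2|\cdot|^2$ is convex by assumption, so \eqref{eq:step2} holds with $\frac\eta2$ in place of $\frac12$.
\end{proof}

When the summands have different convexity parameters $\eta_\mu$ and $\eta_\nu$, rescaling Theorem \ref{thm:main} gives the factor $\min\{\eta_\mu,\eta_\nu\}$. Theorem \ref{thm:sum} improves this to a weighted harmonic mean.

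\begin{corollary}
If the centered measures $\mu$ and $\nu$ have $\eta_\mu$- and $\eta_\nu$-uniformly log-concave densities, then
\[
\dEPI(\mu,\nu)\ge\Big(\frac t{\eta_\mu}+\frac{1-t}{\eta_\nu}\Big)^{-1}\,\frac{t(1-t)}2\,\Delta(\mu,\nu).
\]
\end{corollary}

\begin{proof}
The densities of $\sqrt t\,X$ and $\sqrt{1-t}\,Y$ are uniformly log-concave with parameters $\alpha=\eta_\mu/t$ and $\beta=\eta_\nu/(1-t)$. With $\eta=\alpha\beta/(\alpha+\beta)$, the function
\[
\alpha|x|^2+\beta|u-x|^2-\eta|u|^2=(\alpha+\beta)\Big|x-\frac{\beta}{\alpha+\beta}\,u\Big|^2
\]
is convex in $(x,u)$. By Pr\'ekopa's theorem, the convolution of the two densities is $\eta$-uniformly log-concave, and Theorem \ref{thm:sum} applies.
\end{proof}

\begin{remark}
Theorem \ref{thm:sum} also covers measures that are not log-concave. Let $\nu=\gamma$, and let $\mu$ be any centered measure with finite entropy that is supported in $\{|x|\le R\}$. The density $e^{-V}$ of $U$ satisfies
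\[
\nabla^2V(u)=\frac{\mathrm I}{1-t}-\frac{t}{(1-t)^2}\operatorname{Cov}(X\mid U=u)\ge\frac{1-t-tR^2}{(1-t)^2}\,\mathrm I,
\]
so the theorem applies whenever $t<1/(1+R^2)$.
\end{remark}

\appendix
\section{The Knothe map}

\begin{proof}[Proof of Lemma \ref{lem:knothe}]
Take $f$ to be Borel. Let $f_i$ be the marginal density of the first $i$ coordinates, with $f_0=1$, and let $\Phi$ be the standard normal distribution function. For $y\in\R^{i-1}$ with $0<f_{i-1}(y)<\infty$, let $\Psi_y$ be the distribution function of the density $f_i(y,\cdot)/f_{i-1}(y)$. For other $y$, put $\Psi_y=\Phi$. Define recursively
\[
T_i(x)=\min\{s:\Psi_y(s)=\Phi(x_i)\},\qquad y=\big(T_1(x),\dots,T_{i-1}(x)\big).
\]
Since $\Psi_y$ is continuous and nondecreasing, $T_i$ is well defined and strictly increasing in $x_i$. Moreover, $T_i(x)\le s$ if and only if $\Phi(x_i)\le\Psi_y(s)$. This shows that $T_i$ is Borel and that, under $\gamma$, its conditional distribution function given $x_1,\dots,x_{i-1}$ is $\Psi_y$. Hence $T\#\gamma=\mu$.

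By Lebesgue's differentiation theorem, $\Psi_y'(s)=f_i(y,s)/f_{i-1}(y)\in(0,\infty)$ for almost every $(y,s)$ at which $f_i$ is positive. Since $T\#\gamma=\mu$, this holds at $(y,s)=(T_1(x),\dots,T_i(x))$ for almost every $x$. At such an $x$, positivity of $\Psi_y'(s)$ makes $T_i$ continuous in $x_i$. Taking difference quotients in $\Psi_y(T_i(x))=\Phi(x_i)$ then gives
\[
\partial_iT_i(x)=\Phi'(x_i)\,\frac{f_{i-1}(T_1(x),\dots,T_{i-1}(x))}{f_i(T_1(x),\dots,T_i(x))}>0.
\]
The product over $i$ telescopes to \eqref{eq:jac}.
\end{proof}

\end{document}
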